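\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bN}{\overline{\mathrm{N}}}
\newcommand{\bn}{\overline{n}}
\renewcommand{\gg}{\mathfrak{g}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bnn}{\overline{\mathfrak{n}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

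\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{An atlas adapted to the Toda flow on affine flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We linearize the Toda flow on the flag manifolds, full or partial, of real affine Kac--Moody algebras. Each chart has dense domain and maps onto a whole vector space. For full flags the atlas is adapted to all Hessenberg-type submanifolds, and it contains the atlas of Mart\'inez Torres and Tomei as a special case. We deduce that the flow is Morse--Smale. For split algebras the result is sharp: no adapted atlas exists for partial affine flags, and none exists in indefinite type.
\end{abstract}
\maketitle

\section{Introduction}

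In Flaschka's variables the Toda lattice is the Lax equation
\begin{equation}\label{eq:Toda}
X'=[X,\pi_\kk X]=\cT(X),
\end{equation}
where $\pi_\kk$ is the first projection of an Iwasawa decomposition $\gg=\kk\oplus\uu$. Let $\gg$ be real semisimple and finite dimensional. Mart\'inez Torres and Tomei \cite{MT} covered its manifold of full flags by dense copies of Euclidean space, in each of which $\cT$ is linear and every Hessenberg-type submanifold is a vector subspace.

Equation (\ref{eq:Toda}) also makes sense in a Kac--Moody algebra, and we ask how far their theorem remains true. Modulo the center, an element of an affine algebra is a differential operator $X=\ell d+x(z)$ on the circle, where $d=z\partial_z$ and $x=\sum x_jz^j$ is a loop in a semisimple Lie algebra. We call $\ell$ the \emph{level} of $X$. On symmetric elements (\ref{eq:Toda}) reads
\begin{equation}\label{eq:PDE}
x'=-\ell\,|d|\,x+[x,x_--x_+],
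\end{equation}
where $|d|z^j=|j|z^j$ and $x_\pm$ collect the positive and the negative modes. For $\ell>0$ this is a nonlocal parabolic equation. The case $\ell<0$ reduces to it by $X(t)\mapsto -X(-t)$.

The isospectral manifolds are the orbits $\cO$ of a group $\K$ of unitary gauge transformations. At nonzero level each orbit meets the Cartan subspace $\aa$ in an orbit of the affine Weyl group. It is the manifold of full affine flags if it is regular, and a manifold of partial affine flags otherwise. The based loop group of a simply connected compact group is an example of the second kind. Section \ref{sec:fact} has the precise definitions. They include the loop algebras of all real semisimple Lie algebras and the split forms of all affine algebras, twisted or not.

For $\Lambda\in\aa$ let $E_\Lambda$ be the closed span of the root spaces of the negative roots which do not vanish on $\Lambda$. Our main result is the following.

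\begin{theorem}\label{thm:atlas}
Let $\gg$ be a real affine Lie algebra and let $\cO$ be the $\K$-orbit of any symmetric element of positive level. Then $\cO$ has a real analytic atlas $\varphi_\Lambda:\cU_\Lambda\to E_\Lambda$, indexed by $\Lambda\in\cO\cap\aa$, with $\varphi_\Lambda(\Lambda)=0$ and the following properties.
\begin{enumerate}[(i)]
\item Each $\cU_\Lambda$ is dense in $\cO$, and $\varphi_\Lambda$ maps it onto the whole of $E_\Lambda$.
\item Toda trajectories exist for all $t\geq0$ and never enter or leave $\cU_\Lambda$. In the coordinate $Y=\varphi_\Lambda(X)$ equation (\ref{eq:Toda}) becomes $Y'=[\Lambda,Y]$.
\item If $\cO$ is regular and $V$ is any Hessenberg-type subspace, then
\[\varphi_\Lambda(\cU_\Lambda\cap V)=E_\Lambda\cap V.\]
Thus $\cO\cap V$ is a submanifold on which the atlas linearizes $\cT$. If $V/\uu$ is finite dimensional, so is $\cO\cap V$, and there $\cT$ is complete in both time directions.
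\end{enumerate}
\end{theorem}

The restriction to $t\geq 0$ in (ii) is unavoidable, since $\ad\Lambda$ is not bounded below on $E_\Lambda$.

Coordinates of this kind go back to Moser \cite{Mo} and to Leite, Saldanha and Tomei \cite{LST}. After \cite{MT} they were extended to non-symmetric matrices with simple real spectrum \cite{LSMT}, to regular semisimple adjoint orbits \cite{MT2}, and to real, complex and quaternionic self-adjoint matrices with arbitrary spectrum \cite{MT3}. All these results are finite dimensional. For regular orbits our charts are given by the formula of \cite{MT}, with Birkhoff factorization in place of $\mathrm{LU}$ factorization. For singular orbits we follow \cite{MT3} in restricting this parametrization to a slice of the lower unipotent group. The slice of \cite{MT3} is obtained from a matrix algorithm which proceeds column by column. Ours is obtained by maximizing a determinant over the centralizer of $\Lambda$, which works in every Lie type.

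As in \cite{MT}, the atlas determines the qualitative behavior of the flow.

\begin{theorem}\label{thm:MS}
The Toda flow on $\cO$ is Morse--Smale. More precisely, every trajectory converges to a point of $\cO\cap\aa$, and these points are hyperbolic zeroes of $\cT$. Their unstable manifolds have finite dimension, their stable manifolds have finite codimension, and the two families meet transversely.
\end{theorem}

One may ask whether (iii) needs regularity, and whether $\gg$ can be an arbitrary Kac--Moody algebra. We answer both questions for split algebras. Let $e_i,f_i$ be the Chevalley generators, and call $h+\sum a_i(e_i+f_i)$, $h\in\aa$, a \emph{Jacobi element} if all $a_i\neq0$.

\begin{theorem}\label{thm:sharp}
Let $\gg$ be the split real Kac--Moody algebra of an indecomposable generalized Cartan matrix.
\begin{enumerate}[(i)]
\item In affine type, every singular orbit $\cO$ of positive level meets some Hessenberg-type subspace in a set which is not a $C^1$ submanifold.
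\item In indefinite type, the trajectory of every Jacobi element blows up in finite positive or negative time. Consequently, however $\gg$ is completed, the orbit of a regular element of $\aa$ has no linearizing atlas in which the Hessenberg-type subsets are vector subspaces.
\end{enumerate}
\end{theorem}

Hence, among split Kac--Moody algebras, an atlas as in \cite[Theorem 1]{MT} exists exactly in finite and affine type. We do not treat level zero, which is the setting of the periodic Toda lattice and has no regular elements in $\aa$.

The paper is organized as follows. Section \ref{sec:fact} collects the factorizations we need. Section \ref{sec:charts} constructs the charts. In Section \ref{sec:flow} we show that they linearize the flow and cover $\cO$, and we prove Theorem \ref{thm:MS}. Section \ref{sec:Hess} deals with Hessenberg-type subspaces and finishes the proofs of Theorems \ref{thm:atlas} and \ref{thm:sharp}.

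\section{The Birkhoff and Iwasawa factorizations and the orbits of $\K$}\label{sec:fact}

We fix the following data.
\begin{itemize}
\item A real semisimple Lie algebra with a grading $\fs=\bigoplus_{j\in\Z/m}\fs_j$.
\item A Cartan involution $\theta$ of $\fs$ with $\theta\fs_j=\fs_{-j}$. We write $\fs_0=\mm\oplus\aa_0$ for the $+1$ and $-1$ eigenspaces, and we assume that $\aa_0$ is abelian. It is then central in $\fs_0$.
\end{itemize}
The associated \emph{real affine Lie algebra} is
\[\gg=\R d\oplus\Big\{\sum_{j\in\Z}x_jz^j \ \Big|\ x_j\in\fs_j,\ \sum|x_j|^2<\infty\Big\},\qquad [d,x_jz^j]=jx_jz^j.\]
A superscript $1$ will indicate loops of Sobolev class $H^1$. The bracket is defined on $\gg\times\gg^1$.

The assumption on $\aa_0$ is only a choice of positive roots. If it fails, let $\aa_0$ be maximal abelian in the $-1$ eigenspace of $\fs_0$. Choose $h_0\in\aa_0$ with integer eigenvalues on $\fs$ and with the same centralizer in $\fs_0$ as $\aa_0$, and regrade by $Nd+h_0$ for a large integer $N$. For split affine algebras this gives the principal realization \cite[Chapter 8]{K}, in which $\mm=0$ and $e_i,f_i$ have degrees $1,-1$.

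Let $x\mapsto x^*$ be the antilinear extension of $-\theta$ to $\fs_\C$, and let $(x,y)=B(x,y^*)$, where $B$ is the Killing form. We identify $\ell d+x$ with the operator $\ell z\partial_z+\ad x(z)$ on $\cH=L^2(S^1,\fs_\C)$. The skew and the symmetric elements of $\gg$ form $\kk$ and $\pp$. The loops with only positive modes form $\nn$, and those with only negative modes form $\bnn$. Put $\aa=\R d\oplus\aa_0$ and $\uu=\aa\oplus\nn$, so that $\gg=\kk\oplus\uu$. An element of $\aa$ is \emph{regular} if the loops commuting with it are just $\fs_0$. For instance, $d$ is regular. We write $P$ for the projection of $\cH$ onto the modes $j\geq0$, and $\cH_+,\cH_-$ for its image and kernel.

Consider the $H^1$ loops $g=\sum g_jz^j$ in $\mathrm{Aut}(\fs_\C)$ with $g_j\fs_i\subset\fs_{i+j}$. Equivalently,
\begin{equation}\label{eq:sym}
g(\bar z)=\overline{g(z)},\qquad g(\epsilon z)=\sigma g(z)\sigma^{-1},
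\end{equation}
where $\epsilon=e^{2\pi i/m}$ and $\sigma=\epsilon^j$ on $\fs_j$. These loops form a Hilbert Lie group. Its identity component $\G$ acts on $\gg$ by conjugation of operators, so that $\Ad(g)d=d-zg'g^{-1}$. We use the following subgroups.
\begin{itemize}
\item $\K$ consists of the unitary loops in $\G$. The centralizers in $\K$ of $\aa$ and of $\Lambda\in\aa$ are $\M$ and $\K_\Lambda$.
\item $\N$ consists of the loops $1+\sum_{j>0}g_jz^j$. Further, $\bN=\N^*$ and $\U=\exp(\aa_0)\N$. Dilating $z$ shows that these three groups are connected.
\end{itemize}

We quote two classical results.
\begin{enumerate}
\item[(A)] Let $g$ be an $H^1$ loop of invertible matrices. The Toeplitz operator $Pg|_{\cH_+}$ is Fredholm. It is invertible if and only if $g=g_-g_cg_+$, where $g_c$ is constant, $g_+^{\pm1}$ and $g_-^{\pm1}$ are $H^1$ loops holomorphic in $|z|<1$ and in $1<|z|\leq\infty$ respectively, and $g_+(0)=g_-(\infty)=1$. See \cite{CG}; the result applies because $H^1(S^1)$ is a decomposing $R$-algebra. The factors are unique by Liouville's theorem, and analytic in $g$ by the inverse function theorem.
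\item[(B)] The fixed subgroup of an automorphism of a compact, connected, simply connected Lie group is connected \cite{B}.
\end{enumerate}

The next proposition adapts the standard factorizations \cite[Chapter 8]{PS} to our real and twisted groups.

\begin{proposition}\label{pro:fact}\
\begin{enumerate}
\item The product map $\K\times\U\to\G$ is an analytic diffeomorphism. In particular $\K$ is connected. We write $k(g)$ for the first factor of $g$.
\item If $\Lambda\in\aa$ is regular of nonzero level, then $\K_\Lambda=\M$. In particular, $\M$ is the group of constant loops in $\K$.
\item The product map $\bN\times\M\times\U\to\G$ is an analytic diffeomorphism onto the set where $Pg|_{\cH_+}$ is invertible. This set is open and dense.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in\G$ factor as in (A). By uniqueness the factors satisfy (\ref{eq:sym}). Let $\beta$ be the bracket of $\fs_\C$, regarded as a tensor. Then $(g_cg_+)\cdot\beta=g_-^{-1}\cdot\beta$ on the circle. The two sides extend holomorphically to opposite discs, so both equal $\beta$. Hence $g_-\in\bN$, $g_+\in\N$ and $g_c\in\G$.

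(1) The Toeplitz operator of $g^*g$ is positive and invertible. By uniqueness, $g^*g=n^*g_cn$ with $n\in\N$ and $g_c$ positive. The logarithm of $g_c$ is a symmetric derivation which preserves each $\fs_j$, so $g_c^{1/2}\in\exp\aa_0$. Then $u=g_c^{1/2}n\in\U$ and $gu^{-1}\in\K$. Uniqueness and analyticity follow from (A).

(2) Let $S$ be the simply connected compact group with Lie algebra $\{x\in\fs_\C\,|\,x^*=-x\}$. Let $k\in\K$. Lifting a path from $1$ to $k$ we obtain a lift $\tilde k:S^1\to S$ with $\tilde k(\epsilon z)=\sigma(\tilde k(z))$. If $k$ commutes with $\Lambda=\ell d+h$, then
\[\tilde k(e^{it})=\exp(-ith/\ell)\,\tilde k(1)\exp(ith/\ell).\]
So $\tilde k(1)$ is fixed by the composition of $\sigma$ with conjugation by $\exp(2\pi ih/m\ell)$. On the $\lambda$-eigenspace of $\ad h$ in $\fs_j$ this automorphism is the scalar $\exp(2\pi i(j\ell+\lambda)/m\ell)$. By regularity its fixed algebra lies in $\fs_0\otimes\C$. By (B), $\tilde k(1)$ centralizes $\aa_0$. Hence $k$ is constant and lies in $\M$. The last assertion is the case $\Lambda=d$.

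(3) By (1) and (2), the constant loops in $\G$ form $\M\exp\aa_0$. This gives everything except density. The Toeplitz operators form an analytic Fredholm family on the connected manifold $\G$, and the one at $1$ is invertible. The non-invertible locus is thus locally the zero set of an analytic function. Its interior is open and closed, and therefore empty.
\end{proof}

From now on the level $\ell$ is positive.

\begin{lemma}\label{lem:orbit}
Every $\K$-orbit $\cO\subset\pp$ of level $\ell$ meets $\aa$. For $\Lambda\in\cO\cap\aa$ the map $\K\to\pp$, $k\mapsto\Ad(k^{-1})\Lambda$, is proper, and $\K_\Lambda$ is a compact Lie group of Laurent polynomials. The orbit $\cO\cong\K_\Lambda\backslash\K$ is a closed analytic submanifold of $\pp$.
\end{lemma}

\begin{proof}
The equality $\Ad(g^{-1})(\ell d+y)=\ell d+x$ means
\begin{equation}\label{eq:gauge}
\ell zg'=g\ad x-(\ad y)g.
\end{equation}
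Fix $y$, and let $g=k_n\in\K$ correspond to $x=x^{(n)}$. If $x^{(n)}$ is bounded in $L^2$, then $k_n$ is bounded in $H^1$. A subsequence converges uniformly and weakly to a loop $k$. This loop lies in $\K$, being uniformly close to some $k_n$. Hence $\|x\|$ attains its minimum on $\cO$. At a minimum, $0=(x,[\ell d+x,\xi])=\ell(x,[d,\xi])$ for all $\xi\in\kk^1$, so $x\in\aa_0$.

If $x^{(n)}$ converges in $L^2$, then (\ref{eq:gauge}) shows that the subsequence converges in $H^1$. This is properness. The coefficients of $\kappa\in\K_\Lambda$, $\Lambda=\ell d+h$, satisfy $j\ell\kappa_j+[\ad h,\kappa_j]=0$, so they vanish for large $|j|$. Finally, $\ad\Lambda:\kk^1\to\pp$ has finite dimensional kernel and closed image. So $\K_\Lambda\backslash\K\to\pp$ is a proper injective immersion.
\end{proof}

Regularity can be read from the dimension of the centralizer, so it is a property of $\cO$. Conjugacy of Cartan subspaces in this finite dimensional reductive centralizer shows that $\cO\cap\aa$ is one orbit of the Weyl group $N_\K(\aa)/\M$.

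\begin{lemma}\label{lem:normal}
If $\Lambda=\ell d+h\in\aa$ is regular, then $\bn\mapsto\Ad(\bn^{-1})\Lambda-\Lambda$ is an analytic diffeomorphism from $\bN$ onto $\bnn$.
\end{lemma}

\begin{proof}
In the right trivialization the differential is $\xi\mapsto\Ad(\bn^{-1})[\Lambda,\xi]$, an isomorphism $\bnn^1\to\bnn$. Suppose that $\bn\neq1$ commutes with $\Lambda$. The leading coefficient of $\bn-1$ at $\infty$ is a derivation, and it yields a nonzero element of $\bnn$ commuting with $\Lambda$. This is impossible, so the map is injective.

Let $Y\in\bnn$. For large $R$ the loop $Y(Rz)$ is small, so it lies in the image. Undoing the dilation we get a solution $\bn$ of
\[\ell z\bn'=\bn\ad(h+Y)-(\ad h)\bn\]
on $R<|z|\leq\infty$. The equation is linear, so $\bn$ continues to $|z|>1$ with values in $\mathrm{Aut}(\fs_\C)$. The bound $|Y(z)|\leq\|Y\|(|z|^2-1)^{-1/2}$ is integrable along rays up to the circle, so $\bn$ is bounded by Gronwall's inequality. The equation now places $z\bn'$ in the Hardy space of $|z|>1$. Hence $\bn$ is of class $H^1$ and belongs to $\bN$.
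\end{proof}

Let $\G^-\subset\G$ be the subgroup of loops which extend holomorphically to $1<|z|<\infty$, and $\G^{\mathrm{hol}}$ the subgroup of those which extend to $\C^*$. For $\Lambda=\ell d+h\in\aa$ and $t\geq0$, conjugation by $e^{t\Lambda}$ is the homomorphism
\[\rho_t:\G^-\to\G^-,\qquad(\rho_tg)(z)=e^{t\ad h}g(e^{t\ell}z)e^{-t\ad h}.\]
It preserves $\bN$ and fixes $\K_\Lambda$ pointwise. The curve $t\mapsto\rho_tg$ is continuous in $\G$, and smooth for $t>0$. On $\G^{\mathrm{hol}}$ it is defined and smooth for all real $t$. For $\Lambda=d$ we write $D_t$ instead of $\rho_t$.

\begin{lemma}\label{lem:back}
We have $\G=\G^-\U$. If $g\in\G^-$ and $\rho_tg\in\bn\U$ with $\bn\in\bN$, then $g\in\bn_0\U$ for some $\bn_0\in\bN$ with $\rho_t\bn_0=\bn$.
\end{lemma}

\begin{proof}
The group $\G^{\mathrm{hol}}$ contains the exponentials of Laurent polynomials, so it is dense. Therefore $\G=\G^{\mathrm{hol}}\bN\M\U=\G^-\U$.

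If $\rho_tg=\bn u$, then $u=\bn^{-1}\rho_tg$ is holomorphic on both sides of the circle, hence entire. So $\rho_{-t}u\in\U$ is defined, and $\bn_0=g(\rho_{-t}u)^{-1}$ satisfies $\rho_t\bn_0=\bn$. Comparing Fourier coefficients gives $\bn_0\in\bN$.
\end{proof}

\section{Dense charts for the manifolds of full and partial flags}\label{sec:charts}

Fix $\Lambda\in\cO\cap\aa$ and define
\[\Psi:\G\to\cO,\qquad\Psi(g)=\Ad(k(g)^{-1})\Lambda.\]
Its fibers are the double cosets $\K_\Lambda g\U$. By Proposition \ref{pro:fact}, the map $(\mu,\bn)\mapsto\mu k(\bn)$ identifies $\M\times\bN$ with an open dense subset of $\K$. Hence $\Psi|_{\bN}$ is a submersion with dense image. Our purpose in this section is to prove the following.

\begin{proposition}\label{pro:chart}
There are an analytic submanifold $\Omega\subset\bN$ through $1$ and an analytic diffeomorphism $\chi:\Omega\to E_\Lambda$, with $\chi(1)=0$, such that:
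\begin{enumerate}
\item $\Psi$ maps $\Omega$ diffeomorphically onto an open dense subset of $\cO$;
\item for $\bn\in\bN$ and $t\geq0$, we have $\bn\in\Omega$ if and only if $\rho_t\bn\in\Omega$, and in that case $\chi(\rho_t\bn)=e^{t\ad\Lambda}\chi(\bn)$.
\end{enumerate}
\end{proposition}

\begin{definition}\label{def:atlas}
The chart at $\Lambda$ is $\cU_\Lambda=\Psi(\Omega)$, $\varphi_\Lambda=\chi\circ(\Psi|_\Omega)^{-1}$.
\end{definition}

If $\Lambda$ is regular, then $\K_\Lambda=\M$ and $E_\Lambda=\bnn$. By Lemma \ref{lem:normal} the proposition holds with
\begin{equation}\label{eq:regular}
\Omega=\bN,\qquad\chi(\bn)=\Ad(\bn^{-1})\Lambda-\Lambda.
\end{equation}

For the rest of the section $\Lambda$ is singular. Lemma \ref{lem:normal}, applied to $d$, provides the global coordinate
\[Y(\bn)=\Ad(\bn)d-d=-z\bn'\bn^{-1}\in\bnn\]
on $\bN$. In it $\rho_t$ and $D_s$ become $e^{t\ad\Lambda}$ and $e^{s\ad d}$. We will select a point in the general fiber of $\Psi|_{\bN}$ by maximizing a finite determinant, in the spirit of the $\tau$-function of Segal and Wilson \cite{SW}.

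The operator $\Lambda$ on $\cH$ is self-adjoint, has discrete spectrum, and commutes with $d$ and $P$. Write $\cH=F^<\oplus F\oplus F^>$ for its spectral subspaces corresponding to $(-\infty,-R]$, $(-R,R)$ and $[R,\infty)$. We take $R$ so large that $F^<\subset\cH_-$ and $F^>\subset\cH_+$. All three summands are invariant under $\K_\Lambda$ and $d$, and $F$ is finite dimensional.

Let $F_+=F\cap\cH_+$ and $q=\dim F_+$, and let $v\in\bigwedge^qF$ be a unit vector spanning $\bigwedge^qF_+$. Then $v$ is an eigenvector of $d$, with eigenvalue $c$ say. The eigenvalues of $d$ on $v^\perp$ are at most $c-1$.

For $\bn\in\bN$ the subspace $\bn\cH_+$ is the graph of
\[Z=(1-P)\bn P\bn^{-1}:\cH_+\to\cH_-.\]
Intersect $\bn\cH_+$ with $F^<\oplus F$ and apply the orthogonal projection $P_F$ onto $F$. The result is the graph of $P_FZ|_{F_+}$. Let $\omega(\bn)\in\bigwedge^qF$ be its Pl\"ucker vector, normalized by $(\omega(\bn),v)=1$. Each matrix entry of $Z$ is a polynomial in finitely many coefficients of $\bn$. By the recursion $z\bn'=-Y\bn$, the vector $\omega$ is a polynomial in finitely many coefficients of $Y$. Conjugating $\bn$ by $e^{t\Lambda}$ or $e^{sd}$ conjugates $Z$ likewise, so
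\begin{equation}\label{eq:omega}
\omega(\rho_t\bn)=e^{t(\Lambda-c')}\omega(\bn),\qquad\omega(D_s\bn)=e^{s(d-c)}\omega(\bn),
\end{equation}
where $c'$ is the eigenvalue of $\Lambda$ on $v$. Define
\[p_{\bn}:\M\backslash\K_\Lambda\to\R,\qquad p_{\bn}(\kappa)=|(\kappa\,\omega(\bn),v)|^2.\]
This function equals $1$ at the base point.

\begin{lemma}\label{lem:p}
Let $\bn\in\bN$ and $\kappa\in\K_\Lambda$.
\begin{enumerate}
\item $p_{\rho_t\bn}=p_{\bn}$.
\item $p_{\bn}(\kappa)\neq0$ if and only if $\kappa\bn\in\bN\M\U$. If $\kappa\bn\in\bn_1\U$ with $\bn_1\in\bN$, then $p_{\bn_1}(\kappa_1)=p_{\bn}(\kappa_1\kappa)/p_{\bn}(\kappa)$ for all $\kappa_1\in\K_\Lambda$.
\item The Lie algebra of $\K_\Lambda$ is spanned by $\mm$ and the elements $\eta-\eta^*$, $\eta\in\nn\cap\ker\ad\Lambda$. The derivative of $p_{\bn}$ at the base point along $\eta-\eta^*$ is $2(Y(\bn),\eta^*)$. So the base point is critical if and only if $Y(\bn)\in E_\Lambda$.
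\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from (\ref{eq:omega}), because $\Lambda$ is self-adjoint and commutes with $\kappa$.

The Toeplitz operator of $\kappa\bn$ is $P\kappa(1+Z)$ times that of $\bn$, which is invertible. The operator $P\kappa(1+Z)$ is block triangular for $\cH_+=F_+\oplus F^>$. Its diagonal block on $F^>$ is $\kappa$, and the one on $F_+$ has determinant $(\kappa\omega(\bn),v)$. By Proposition \ref{pro:fact} this gives the first part of (2). If $\kappa\bn\in\bn_1\U$, then $\bn_1\cH_+=\kappa\bn\cH_+$. So $\omega(\bn_1)$ is proportional to $\kappa\omega(\bn)$, which gives the second part.

For (3), the description of the Lie algebra holds because $\ker\ad\Lambda$ is graded and stable under $*$. Since $\eta$ raises degrees, $\eta v=0$. The derivative is therefore $2\,\mathrm{Re}(\eta\omega(\bn),v)$. The operator $P\eta(1-P)$ has finite rank and is supported on $F$, and $P\bn^{-1}P=P\bn^{-1}$. Hence
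\[(\eta\omega(\bn),v)=\tr(P\eta Z)=\tr\big(P\bn^{-1}\eta(1-P)\bn P\big)=\sum_{j>0}j\tr\big((\bn^{-1}\eta)_j\,\bn_{-j}\big).\]
The last sum is the constant term of $\tr(-\eta\,z\bn'\bn^{-1})=B(\eta,Y(\bn))$, that is, $(Y(\bn),\eta^*)$.
\end{proof}

Call a function on $\M\backslash\K_\Lambda$ \emph{peaked} if the base point is its only global maximum and the Hessian there is nondegenerate. We define
\[\Omega=\{\bn\in\bN\,|\,p_{\bn}\text{ is peaked}\}.\]
By Lemma \ref{lem:p}(3), $\Omega$ is an open subset of the submanifold $Y^{-1}(E_\Lambda)$. The key fact is that it is star-shaped in a strong sense.

\begin{lemma}\label{lem:star}
We have $1\in\Omega$. If $p_{\bn}\leq1$ everywhere, then $D_s\bn\in\Omega$ for all $s>0$.
\end{lemma}

\begin{proof}
Clearly $p_1(\kappa)=|(\kappa v,v)|^2\leq1$. Equality means that $\kappa$ preserves $F_+$, and hence both $\cH_+$ and $\cH_-$. Then $\kappa$ is constant and lies in $\M$. Likewise, the Hessian vanishes on $\xi$ only if $\xi v\in\C v$, and this forces $\xi\in\mm$. So $p_1$ is peaked.

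Let $\kappa\in\K_\Lambda$ and factor $g=D_s(\kappa^{-1})$ as $ku\in\K\U$. The loop $g^*g$ commutes with $\Lambda$. Conjugation by $e^{it\Lambda}$ preserves the form of the factorization (A), so it fixes the factors of $g^*g$. Hence $u$ and $k$ commute with $\Lambda$. In particular $u$ preserves $F_+$, and so the line $\C v$. Thus
\[e^{s(d-c)}\kappa^{-1}v=gv=r\,kv\]
for a scalar $r$, with $k\in\K_\Lambda$. The gap in the spectrum of $d$ gives $|r|^2\leq p_1(\kappa)+e^{-2s}(1-p_1(\kappa))$. By (\ref{eq:omega}),
\[p_{D_s\bn}(\kappa)=\big|(\omega(\bn),e^{s(d-c)}\kappa^{-1}v)\big|^2=|r|^2\,p_{\bn}(k^{-1})\leq1-(1-e^{-2s})(1-p_1(\kappa)).\]
Both ends equal $1$ at the base point, and the right end is peaked. Hence so is the left end.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:chart}]
\emph{Injectivity.} Let $\bn,\bn_1\in\Omega$ have the same image, so that $\kappa\bn\in\bn_1\U$ for some $\kappa\in\K_\Lambda$. By Lemma \ref{lem:p}(2), $\kappa$ maximizes $p_{\bn}$. Hence $\kappa\in\M$. Uniqueness in Proposition \ref{pro:fact}(3) gives $\kappa=1$ and $\bn=\bn_1$.

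\emph{Local invertibility.} By Lemma \ref{lem:p}(3), the map which sends $\bn$ to the differential of $p_{\bn}$ at the base point is a submersion with zero set $Y^{-1}(E_\Lambda)$. Near $\bn\in\Omega$, the fiber of $\Psi|_{\bN}$ consists of the $\bn_1$ with $\kappa\bn\in\bn_1\U$, where $\kappa$ runs over a local section of $\K_\Lambda\to\M\backslash\K_\Lambda$. By Lemma \ref{lem:p}(2), the derivative of our map along this fiber is the Hessian of $p_{\bn}$, which is invertible. So the tangent spaces of the fiber and of $\Omega$ are complementary, and $\Psi|_\Omega$ is a local diffeomorphism.

\emph{Density.} Given $\bn\in\bN$, let $\kappa$ maximize $p_{\bn}$. Multiplying $\kappa$ on the left by an element of $\M$, we may assume that $\kappa\bn\in\bn_1\U$ with $\bn_1\in\bN$. Then $p_{\bn_1}\leq1$, so $D_s\bn_1\in\Omega$ for $s>0$. As $s\to0$, the points $\Psi(D_s\bn_1)$ tend to $\Psi(\bn_1)=\Psi(\bn)$. Since $\Psi(\bN)$ is dense, (1) is proved.

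\emph{Rescaling onto $E_\Lambda$.} The invariance of $\Omega$ in (2) is Lemma \ref{lem:p}(1). Write $E_\Lambda=E_1\oplus E_2$, where $E_1$ collects the modes $-J,\dots,-1$ and $E_2$ the others. Take $J$ so large that $p_{\bn}$ depends only on the component $y\in E_1$ of $Y(\bn)\in E_\Lambda$, and denote it by $p[y]$. Then $Y(\Omega)=\Omega_1\times E_2$. Here $\Omega_1$ is an open neighborhood of $0$ in the finite dimensional space $E_1$, and $D_s\Omega_1\subset\Omega_1$ for $s\geq0$. It suffices to find an analytic diffeomorphism $\Theta:\Omega_1\to E_1$ which fixes $0$ and commutes with $e^{t\ad\Lambda}$, for then $\chi=(\Theta\times\mathrm{id})\circ Y$ will do.

The polynomial map $y\mapsto p[y]$ spans a finite dimensional affine space $\cP$ of functions, which we give a Euclidean metric. The peaked functions form an open set $\cP_+\subset\cP$. By Whitney's approximation theorem there is a positive analytic function $b$ on $\cP_+$ with $b\geq1/\mathrm{dist}(\cdot,\cP\setminus\cP_+)$. For $y\in\Omega_1$ set
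\[f(y)=\big|p[y]-p[0]\big|^2\,b(p[y]),\qquad\tau(y)=\int_0^\infty f(D_sy)\,ds,\qquad\Theta(y)=D_{-\tau(y)}y.\]
The vector $D_sy$ is a polynomial in $\lambda=e^{-s}$ and $f(0)=0$, so the substitution $\lambda=e^{-s}$ shows that $\tau$ is finite and analytic. The functions $f$ and $\tau$ are invariant under $e^{t\ad\Lambda}$, so $\Theta$ commutes with it. The derivative of $\tau$ along $[d,y]$ is $-f$. Hence the Jacobian of $\Theta$ is $(1+f)\det D_{-\tau}>0$.

It remains to see that $\Theta$ is bijective. An orbit $s\mapsto D_{-s}y$, $y\neq0$, meets $\Omega_1$ for $s$ in an interval $(-\infty,s_*)$. On this interval $\Theta$ is the strictly increasing function $s\mapsto s+\tau(D_{-s}y)$. It tends to $-\infty$ at the left end. It tends to $+\infty$ at the right end if $s_*=\infty$. If $s_*<\infty$, then $p[D_{-s_*}y]$ is not peaked, and in particular differs from $p[0]$. So $f(D_{-s}y)\geq C/(s_*-s)$ near $s_*$, with $C>0$, and $\tau\to\infty$. In both cases the interval is mapped onto $\R$.
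\end{proof}

\section{The Toda flow in local coordinates}\label{sec:flow}

The vector field $\cT$ maps $\pp^1$ to $\pp$. A \emph{trajectory} is a continuous curve $X:[0,T)\to\pp$ which for $t>0$ is continuous into $\pp^1$, is $C^1$ into $\pp$, and solves (\ref{eq:Toda}). The next lemma is the analog of the solution by factorization of \cite{RS,Sy}.

\begin{lemma}\label{lem:flow}
Let $\Lambda\in\cO\cap\aa$. Every $X\in\cO$ equals $\Psi(g)$ for some $g\in\G^-$, and
\[X(t)=\Psi(\rho_tg),\qquad t\geq0,\]
is the only trajectory starting at $X$. There are times $t_n\to\infty$ such that $X(t_n)$ converges to a point of $\cO\cap\aa$.
\end{lemma}

\begin{proof}
The element $g$ exists by Lemma \ref{lem:back}. Write $g_t=\rho_tg=ku$. For $t>0$ we have $g_t^{-1}\dot g_t=\Ad(g_t^{-1})\Lambda-\Lambda$. Applying $\Ad(u)$ gives
\[k^{-1}\dot k+\dot uu^{-1}=X(t)-\Ad(u)\Lambda.\]
Since $\dot uu^{-1}$ and $\Ad(u)\Lambda$ lie in $\uu$, we get $\pi_\kk X(t)=k^{-1}\dot k$. So $X(t)$ is a smooth curve in $\pp^1$ for $t>0$, and $\dot X=[X,k^{-1}\dot k]=\cT(X)$.

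Let $w$ be the difference of two trajectories with the same initial point. By (\ref{eq:PDE}) and the embedding $H^{1/4}\subset L^4$, on bounded time intervals
\[\tfrac12\tfrac{d}{dt}\|w\|^2\leq-\ell\sum|j||w_j|^2+C\sum(1+|j|)^{1/2}|w_j|^2\leq C'\|w\|^2.\]
Here $C$ depends only on the $L^2$ norms of the trajectories. Hence $w=0$.

Finally, $(x,[x,\xi])=0$ for $\xi\in\kk^1$, so (\ref{eq:PDE}) gives
\[\tfrac12\tfrac{d}{dt}\|x\|^2=-\ell\sum|j||x_j|^2.\]
Thus $x_0$ is bounded, and $\sum|j||x_j|^2\to0$ along a sequence of times. A subsequence of $X(t_n)$ converges to a point of $\aa$. This point lies in $\cO$, which is closed.
\end{proof}

\begin{theorem}\label{thm:lin}
Let $X(t)$ be a trajectory in $\cO$, $\Lambda\in\cO\cap\aa$ and $t\geq0$. Then $X(t)\in\cU_\Lambda$ if and only if $X(0)\in\cU_\Lambda$, and in that case
\[\varphi_\Lambda(X(t))=e^{t\ad\Lambda}\varphi_\Lambda(X(0)).\]
The sets $\cU_\Lambda$ cover $\cO$.
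\end{theorem}

\begin{proof}
If $X(0)=\Psi(\bn)$ with $\bn\in\Omega$, apply Lemma \ref{lem:flow} with $g=\bn$, and then Proposition \ref{pro:chart}(2).

Conversely, let $X(0)=\Psi(g)$ with $g\in\G^-$, and let $X(t)=\Psi(\bn)$ with $\bn\in\Omega$. Then $\rho_t(\kappa g)=\kappa\rho_tg\in\bn\U$ for some $\kappa\in\K_\Lambda$. By Lemma \ref{lem:back}, $\kappa g\in\bn_0\U$ with $\rho_t\bn_0=\bn$. So $\bn_0\in\Omega$ and $X(0)=\Psi(\bn_0)\in\cU_\Lambda$.

Every trajectory accumulates at some $\Lambda\in\cO\cap\aa$. It then meets the open set $\cU_\Lambda$, and therefore starts in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MS}]
The eigenvalues of $\ad\Lambda$ on $E_\Lambda$ are nonzero, have finite multiplicity, and tend to $-\infty$. So $E_\Lambda=E^s\oplus E^u$ according to their sign, with $\dim E^u<\infty$. By Theorem \ref{thm:lin}, a trajectory which accumulates at $\Lambda$ as $t\to\infty$ lies in $\varphi_\Lambda^{-1}(E^s)$ and converges to $\Lambda$. For the same reason the stable and unstable manifolds are $W^s(\Lambda)=\varphi_\Lambda^{-1}(E^s)$ and $W^u(\Lambda)=\varphi_\Lambda^{-1}(E^u)$.

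Let $X\in W^u(\Lambda)\cap W^s(\Lambda')$, and write $X=\Psi(\bn)$ in the chart at $\Lambda$. Since $\chi(\bn)$ has finitely many modes, $\bn$ solves a linear differential equation with Laurent polynomial coefficients. So $\bn\in\G^{\mathrm{hol}}$, and the formula of Lemma \ref{lem:flow} gives the trajectory of $X$ for all real $t$. This trajectory converges at both ends. By the properness in Lemma \ref{lem:orbit}, the curve $k_t=k(\rho_t\bn)$ stays in a compact subset of $\K$.

Let $\eta$ be a loop with $[\Lambda,\eta]=\lambda\eta$, $\lambda\neq0$. It is a Laurent polynomial. The trajectory of $X_s=\Psi(e^{s\eta}\bn)$ is
\[X_s(t)=\Psi\big(\exp(se^{t\lambda}\eta)k_t\big).\]
By compactness, $X_s(t)-X(t)\to0$ as $t\lambda\to-\infty$. So the curve $X_s$ lies in $W^s(\Lambda')$ if $\lambda<0$, and in $W^u(\Lambda)$ if $\lambda>0$.

The linear map $L(\xi)=\frac{d}{ds}|_{s=0}\Psi(e^{s\xi}k_0)$ sends $\kk^1$ onto $T_X\cO$ and vanishes on the Lie algebra of $\K_\Lambda$. This algebra and the elements $\eta-\eta^*$ span a dense subspace of $\kk^1$. We have just seen that $L(\eta)$ and $L(\eta^*)$ lie in $T_XW^s(\Lambda')+T_XW^u(\Lambda)$, so this sum is dense. It contains a closed subspace of finite codimension, so it equals $T_X\cO$.
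\end{proof}

\begin{remark}[Earlier work on loop groups]
Gauge orbits of connections on the circle were studied as submanifolds of Hilbert space by Terng \cite{T}. Factorization in loop groups solves the periodic Toda lattice, which has level zero \cite{RS,GW}. Dilation of the loop parameter describes the gradient flow of the energy on the based loop group \cite{P}, \cite[Chapter 8]{PS}. That flow lives on a quotient of $\G$ on the right only, whereas the Toda flow lives on $\K_\Lambda\backslash\G/\U$. The left factor $\K_\Lambda$ is what makes the slice $\Omega$ necessary.
\end{remark}

\section{Hessenberg-type manifolds}\label{sec:Hess}

\begin{definition}
A \emph{Hessenberg-type subspace} is a closed graded subspace $V\subset\gg$ which contains $\uu$ and is invariant under $\Ad(\U)$.
\end{definition}

For instance, the elements with no modes below $-J$ form such a subspace. Its symmetric elements are those $\ell d+x$ with $x$ a trigonometric polynomial of degree at most $J$.

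\begin{proof}[Proof of Theorem \ref{thm:atlas}]
Item (i) is Proposition \ref{pro:chart}. Item (ii), and the fact that the charts cover $\cO$, are Lemma \ref{lem:flow} and Theorem \ref{thm:lin}.

Let $\cO$ be regular, and let $X=\Psi(\bn)$ with $\bn=ku\in\K\U$. By (\ref{eq:regular}),
\[\Lambda+\varphi_\Lambda(X)=\Ad(u^{-1})X.\]
Since $\Lambda\in V$, we see that $X\in V$ if and only if $\varphi_\Lambda(X)\in V$. The subspace $\bnn\cap V$ is invariant under $e^{t\ad\Lambda}$. If $V/\uu$ is finite dimensional, so is $\bnn\cap V$, and a linear vector field on it is complete.
\end{proof}

\begin{example}
Let $\fs$ be any non-compact real semisimple Lie algebra, and let $\gg$ be its untwisted loop algebra, written before regrading. Take the orbit of $\ell d+h$, with $h$ regular in $\fs$ and $\ell$ large, and let $V=\fs+\uu$. One component of $\cO\cap V$ is the translate by $\ell d$ of the manifold of full flags of $\fs$. On it (\ref{eq:Toda}) is the finite Toda flow, and our charts restrict to those of \cite{MT}.
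\end{example}

\begin{example}
Let $\gg$ be a split Kac--Moody algebra with simple roots $\alpha_i$, and let $V=\uu+\sum\R f_i$. On $X=h+\sum a_i(e_i+f_i)$, $h\in\aa$, equation (\ref{eq:Toda}) reads
\begin{equation}\label{eq:Jacobi}
a_i'=-\alpha_i(h)a_i,\qquad h'=2\sum a_i^2\alpha_i^\vee.
\end{equation}
In affine type and on a regular orbit, Theorem \ref{thm:atlas} turns this system into $y_i'=-\alpha_i(\Lambda)y_i$.

In type $A_1^{(1)}$ the number $\delta=(\alpha_0+\alpha_1)(h)>0$ is constant. Suppose that $a_0,a_1>0$. Then $a_0a_1=Ce^{-\delta t}$, and $w=\log(a_0/a_1)$ solves $w''=-16Ce^{-\delta t}\sinh w$. In the variable $r=8\sqrt C\,\delta^{-1}e^{-\delta t/2}$ this is the Painlev\'e III equation $w_{rr}+w_r/r+\sinh w=0$. Solving such radial Toda equations by Iwasawa factorization is a known method \cite{BI,GIKMO}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Both parts use the following observation. If $\Lambda\in\aa$ and $\alpha_i(\Lambda)\neq0$, then the circle $s\mapsto\Ad(\exp s(e_i-f_i))\Lambda$ lies in $\aa+\R(e_i+f_i)$, and it is tangent to $e_i+f_i$ at $\Lambda$. Suppose that a $C^1$ submanifold contains these circles near $\Lambda$, for all $i$ in a set $I$. Then it has points arbitrarily close to $\Lambda$ at which $a_i\neq0$ for all $i\in I$.

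(i) Elements of $\aa$ of positive level lie in the Tits cone \cite[Proposition 5.8]{K}, so $\cO$ contains a dominant element $\Lambda_0$. Some simple roots vanish on $\Lambda_0$, but not all. So there are adjacent nodes $i,j$ with $\alpha_i(\Lambda_0)=0<\alpha_j(\Lambda_0)$. Put
\[\Lambda=s_j\Lambda_0,\qquad n=-\alpha_i(\alpha_j^\vee)\geq1,\qquad\gamma=s_j\alpha_i=\alpha_i+n\alpha_j.\]
Then $\alpha_i(\Lambda)\neq0$, $\alpha_j(\Lambda)\neq0$ and $\gamma(\Lambda)=0$.

Let $V=\uu+\R f_i+\R f_j$, and suppose that $\cO\cap V$ is a $C^1$ submanifold. By the observation it has a point with $a_ia_j\neq0$ in the open set $\Psi(\bN)$. Write this point as $X=\Psi(\bn)$, with $\bn=ku$. Then
\[\Ad(\bn^{-1})\Lambda=\Ad(u^{-1})X=\Lambda+y_if_i+y_jf_j,\qquad y_iy_j\neq0.\]
Conjugate by $\exp(bf_j)$, where $b=-y_j/\alpha_j(\Lambda)\neq0$, and take the logarithm of the conjugating loop near $z=\infty$. We obtain a series $\eta$ of negative root vectors with
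\[e^{\ad\eta}\Lambda=\Lambda+y_i\,e^{b\ad f_j}f_i.\]
Comparing the components of weight $-\alpha_j$ gives $\eta_{-\alpha_j}=0$. Any expression of $\gamma$ as a sum of two or more positive roots involves $\alpha_j$. So the component of weight $-\gamma$ on the left is $\gamma(\Lambda)\eta_{-\gamma}=0$. On the right it is $y_ib^n(\ad f_j)^nf_i/n!\neq0$, a contradiction.

(ii) In indefinite type there are $c_i>0$, with $\sum c_i=1$, such that $\beta=\sum c_i\alpha_i$ is negative on every simple coroot (Vinberg, see \cite[Theorem 4.3]{K}). By (\ref{eq:Jacobi}) the $a_i$ never vanish along the trajectory of a Jacobi element. The function $\phi=\sum c_i\log a_i^2$ satisfies
\[\phi''=-4\sum_j\beta(\alpha_j^\vee)a_j^2\geq C\max_ja_j^2\geq Ce^\phi,\qquad C>0.\]
Reversing time if necessary, we may assume that $\phi'(t_0)>0$ for some $t_0$. For $t\geq t_0$ we then have $(\phi')^2\geq\phi'(t_0)^2+2C(e^\phi-e^{\phi(t_0)})$. Hence $\phi$ reaches $+\infty$ in finite time.

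Finally, suppose that the orbit of a regular $\Lambda\in\aa$ has an atlas as in the statement, and let $V=\uu+\sum\R f_i$. A chart around $\Lambda$ meets the finite dimensional space $V\cap\pp$ in a submanifold. On it $\cT$ corresponds to a linear vector field on a whole vector space, so it is complete. By the observation this submanifold contains a Jacobi element, which is impossible.
\end{proof}

\end{document}
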